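\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Determination of a bounded measurable anisotropic elasticity tensor from finitely many displacement fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
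\maketitle

\begin{abstract}
We show that finitely many internal displacement fields determine a fully anisotropic elasticity tensor, up to a constant factor, without any regularity of the tensor. If the tensor is bounded, measurable and has the Runge approximation property, then a number of random boundary conditions that depends only on its contrast almost surely suffices, in the whole domain. If it is $L^\infty$-close to a constant, then $21$ polynomial boundary conditions suffice, and H\"older stability holds in $W^{s,p}$ classes for every exponent below the threshold $s/(s+1)$, which cannot be exceeded. These results extend the reconstructibility theorem of Bal, Monard and Uhlmann from $C^3$ to $L^\infty$ coefficients. We also obtain generic results that require neither smallness nor the Runge property.
\end{abstract}

\section{Introduction}

We study the determination of an elasticity tensor $C$ in a body $X\subset\R^3$ from finitely many solutions of
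\begin{equation}\label{eq:el}
\dv\big(C\eps(u)\big)=0\quad\text{in }X,\qquad u|_{\partial X}=g,\qquad \eps(u)=\tfrac12(\nabla u+\nabla u^T),
\end{equation}
which are observed throughout $X$. This is the quantitative step of static elastography, where the displacements are first imaged by ultrasound or magnetic resonance. Tissues and composites contain fibers, interfaces and fine structure. The natural class of tensors is therefore the one in which \eqref{eq:el} is well posed: bounded, measurable and uniformly positive.

Following work on scalar equations \cite{BU} and on the Lam\'e system \cite{BBIM}, Bal, Monard and Uhlmann \cite{BMU} gave explicit formulas for a fully anisotropic $C$ under rank conditions on the strains and their first derivatives. They verified these conditions globally when $C$ is $C^3$-close to a constant, and locally when $C$ is of class $C^3$ and has the Runge approximation property. Bretin, Kacedan and Seppecher \cite{BKS} proved $L^2$ stability for anisotropic models, modulo a finite-dimensional kernel, when the strains lie in $W^{1,p}$, $p>3$, and satisfy an invertibility condition. A discontinuous shear modulus in an isotropic model is treated in \cite{ABMS}. For scalar equations with regular coefficients, rank conditions of this kind have been enforced by generic \cite{AC} and by random \cite{Al} boundary values. The anisotropic elasticity results above all differentiate the strains. For a measurable tensor the strains are not differentiable, and need not even be bounded.

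We replace differentiation by two arguments on small balls. The first is that a strain which is nearly affine at one scale stays nearly affine at smaller scales, as long as $C$ oscillates little. This is an iteration of Campanato type, in the spirit of \cite{AL}, and it gives the anisotropy of $C$ at Lebesgue points. The second argument reaches the remaining points, where a scalar factor could still jump. It shows that a fixed number of random solutions approximates every other solution, on small balls, to an order high enough for a partition of unity. It combines two known ideas: solutions of rough elliptic equations are locally almost finite-dimensional \cite{CM,BL}, and Gaussian samples nearly capture the range of an operator \cite{HMT}. These ideas are also used together in numerical model reduction \cite{BS}. We conclude with a locality argument modeled on Peetre's theorem \cite{Pe}.

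The next section states the results and describes the organization of the paper.

\section{Main results}\label{sec:main}

\paragraph{Preliminary notation and definitions.}
The domain $X$ is bounded and connected, with smooth boundary. Let $S_3$ be the space of real symmetric $3\times3$ matrices, $I$ its identity element, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. A \emph{tensor} is a symmetric linear map of $S_3$, so it has $21$ components. We write $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt product of tensors. Fix $0<\kappa\le\Lambda$, and let $\M$ be the set of measurable tensor fields on $X$ with
\[
\kappa|e|^2\le C(x)e:e\le\Lambda|e|^2\qquad\text{for all }e\in S_3\text{ and a.e. }x.
\]
For $U$ open, $\E_C(U)$ is the space of strains $\eps(u)$ of $H^1(U)$ solutions of $\dv(C\eps(u))=0$. We write $f_U$ for the mean of $f$ over $U$, and
\[
\|f\|_{p;U}=\big((|f|^p)_U\big)^{1/p},\qquad \|f\|_{x,r}=\|f\|_{2;B(x,r)}.
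\]

A tensor field $D\in L^\infty(X)$, not necessarily positive, is \emph{compatible} with $e\in\E_C(X)$ if $\dv(De)=0$ in $X$. A family of displacement fields \emph{determines} $C$ if the constant multiples of $C$ are the only tensor fields compatible with all its strains. This constant is invisible in \eqref{eq:el}.

We say that $C$ has the \emph{Runge property} if, for each ball $B\Subset X$, every solution defined near $\overline B$ is a limit in $L^2(B)$ of solutions of \eqref{eq:el}. By the duality argument of Lax \cite{Lax}, this holds if $C$ extends to a neighborhood of $\overline X$ with the weak unique continuation property. Examples are analytic tensors, tensors that are piecewise constant on a finite polyhedral partition, and isotropic tensors with Lipschitz $\mu$ and bounded $\lambda$ \cite{LNUW}.

Fix a sequence $(\phi_k)$ with dense span in $H^{1/2}(\partial X;\R^3)$ and $\sum\|\phi_k\|_{H^{1/2}}^2<\infty$. A \emph{random field} is the solution of \eqref{eq:el} with $g=\sum\xi_k\phi_k$, where the $\xi_k$ are independent standard Gaussians. Different random fields are independent. The law of $g$ does not depend on $C$, and it can be chosen so that $g$ is smooth.

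For a constant $C_0\in\M$, let $P(C_0)$ be the space of affine maps $\pi:\R^3\to S_3$ with $\dv(C_0\pi)=0$. The following algebraic fact is a form of the computation in \cite[\S5.1]{BMU}.

\begin{lemma}\label{lem:alg}
The space $P(C_0)$ has dimension $21$ and consists of the strains of the polynomial solutions of degree at most two. If $H$ is a constant tensor and $\dv(H\pi)=0$ for all $\pi\in P(C_0)$, then $H\in\R C_0$.
\end{lemma}

\paragraph{Main results.}
Our rank condition involves no derivative of the strains.

\begin{hypothesis}[at a point $x\in X$]\label{hyp}
The strains $e_1,\dots,e_{21}\in\E_C(X)$ have no nontrivial linear combination $e$ with $\|e\|_{x,\rho}=O(\rho^{3/2})$ as $\rho\to0$.
\end{hypothesis}

For smooth $C$, this says that the first-order Taylor polynomials of the $e_j$ at $x$ are linearly independent.

\begin{theorem}\label{thm:stab}
Let $C\in\M$ and $e_1,\dots,e_{21}\in\E_C(X)$.
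\begin{itemize}
\item[(a)] If Hypothesis \ref{hyp} holds almost everywhere, then every $D$ compatible with the $e_j$ equals $\tau C$ for a scalar function $\tau$. If $C,D\in H^1_{\rm loc}(X)$, then $\tau$ is constant.
\item[(b)] Suppose that $C$ is continuous at $x_0$ and that Hypothesis \ref{hyp} holds at $x_0$. Let $2<p<\infty$, $0<s<1$ and $0<\alpha<s/(s+1)$. Then $x_0$ has a neighborhood $\Omega$ on which every compatible $D$ is a constant multiple of $C$. If also $C\in W^{s,p}(X)$, then for each $L$ there is $K$ such that
\begin{equation}\label{eq:stab}
\inf_{c\in\R}\|C'-cC\|_{L^p(\Omega)}\le K\Big(\sum_{j=1}^{21}\|e_j-e_j'\|_{L^p(X)}\Big)^{\alpha}
\end{equation}
whenever $\|C'\|_{L^\infty(X)}+\|C'\|_{W^{s,p}(X)}\le L$ and $e'_j\in\E_{C'}(X)$.
\end{itemize}
\end{theorem}

The next theorem is our main result. Parts (i) and (ii) correspond to the two cases of the reconstructibility theorem of \cite{BMU}, with $C^3$ replaced by $L^\infty$. The uniqueness in (ii) is global. We set $N_0=\lceil c_0(\Lambda/\kappa)^{3/2}\rceil$, where $c_0$ is an absolute constant fixed in Section \ref{sec:reduction}.

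\begin{theorem}[Reconstructibility of measurable tensors]\label{thm:main}
Let $C\in\M$. Let $C_*\in\M$ be constant, and let $q_1,\dots,q_{21}$ be polynomial displacements whose strains form a basis of $P(C_*)$.
\begin{itemize}
\item[(i)] There is $\delta_*>0$, independent of $C$, such that if $\|C-C_*\|_{L^\infty(X)}\le\delta_*$ and $\|g_j-q_j\|_{C^4(\overline X)}\le\delta_*$, then the $21$ fields with boundary values $g_j$ determine $C$. Given $p,s,\alpha$ as above, if $\delta_*$ is small enough and $C\in W^{s,p}(X)$, then \eqref{eq:stab} holds for every $\Omega\Subset X$.
\item[(ii)] If $C$ has the Runge property, then $N_0$ random fields almost surely determine $C$. Moreover, $21$ random fields almost surely satisfy Hypothesis \ref{hyp} almost everywhere, and also at any prescribed Lebesgue point of $C$.
\item[(iii)] With no assumption on $C$, let $C_t=(1-t)C_*+tC$. For all but countably many $t\in[0,1]$, the $21$ solutions for $C_t$ with boundary values $q_j$ satisfy Hypothesis \ref{hyp} almost everywhere.
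\end{itemize}
\end{theorem}

Part (ii) rests on a reduction that holds for every tensor.

\begin{theorem}[Finitely many fields are as good as all]\label{thm:red}
Let $C\in\M$. Almost surely, every tensor field compatible with the strains of $N_0$ random fields is compatible with all of $\E_C(X)$. If $C$ is continuous in $X$, then $N_0$ can be replaced by $23$, here and in Theorem \ref{thm:main}(ii). The tensors that are almost surely determined by $N_0$ random fields form a residual subset of $\M$ for the $L^1$ metric.
\end{theorem}

\begin{remark}
Estimate \eqref{eq:stab} fails for $\alpha>s/(s+1)$, even for constant $C$; see Section \ref{sec:proofstab}. For $sp<1$ it applies to all bounded tensors of bounded variation that satisfy the assumptions of Theorem \ref{thm:main}(i).

Uniqueness also gives qualitative stability at any contrast. Suppose that some fields determine $C$, and that the solutions for $C_n\in\M$ with the same boundary values converge to them in $L^2$. Any $L^1$ limit point of $(C_n)$ is then compatible with the data. Hence $\inf_c\|C_n-cC\|_{L^1}\to0$ if $(C_n)$ is relatively compact in $L^1$.
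\end{remark}

\begin{remark}
We do not settle whether \emph{every} $C\in\M$, or even every smooth $C$, is determined by its displacement fields. Theorem \ref{thm:red} shows that this question is the same for $N_0$ fields as for all of them. Nor do we show that the dependence of $N_0$ on the contrast is necessary; under the Runge property it enters only through the scalar factor. The numbers $21$ and $23$ are not claimed to be minimal. The formulas of \cite{BMU} require at least $13$ fields, and the existence proofs there use $21$ polynomials.
\end{remark}

\paragraph{Outline.}
Section \ref{sec:alg} proves Lemma \ref{lem:alg}. Section \ref{sec:rec} recovers the anisotropy and then the scalar factor, and proves Theorem \ref{thm:stab}. Section \ref{sec:tensors} proves Theorems \ref{thm:main} and \ref{thm:red}. The letter $M$ denotes constants that depend only on $\kappa,\Lambda$, and $K$ denotes constants that may also depend on other fixed data. We use Korn's inequalities and the standard regularity theory of elliptic systems \cite{GM} freely.

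\section{Proof of Lemma \ref{lem:alg}}\label{sec:alg}

Every affine map $\pi:\R^3\to S_3$ is the strain of a quadratic displacement, whose second derivatives are $\partial_j\partial_ku_i=\partial_j\pi_{ik}+\partial_k\pi_{ij}-\partial_i\pi_{jk}$. Write $C_0\pi=T_0+\sum_jx_jT_j$ with $T_j\in S_3$. Then $\dv(C_0\pi)=\sum_jT_j\be_j$, and this expression takes every value in $\R^3$. Thus $\dim P(C_0)=24-3$.

Let $G=HC_0^{-1}$. By assumption, $\sum_j(GT_j)\be_j$ vanishes whenever $\sum_jT_j\be_j$ does. So there is a $3\times3$ matrix $m$ with $\sum_j(GT_j)\be_j=m\sum_jT_j\be_j$ for all $T_1,T_2,T_3$. This means that $GT=mT$ for all $T\in S_3$. In particular $mT$ is always symmetric. Hence $m$ is symmetric and commutes with $S_3$, so it is scalar. \qed

\section{Reconstruction and its stability}\label{sec:rec}

\subsection{Flat families of strains}

Fix a constant $C_0\in\M$ and put $P=P(C_0)$. This space is invariant under translations and dilations. Let $\Pi_{x,r}$ be the orthogonal projection of $L^2(B(x,r))$ onto $P$. For $0<\beta\le\frac12$, call $e$ \emph{$\beta$-flat at $(x,r)$} if
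\[
\|e-\Pi_{x,r}e\|_{x,r}<\beta\|e\|_{x,r}.
\]
A family of $21$ strains is $\beta$-flat if all its nontrivial linear combinations are. This is an open condition. It implies that $\Pi_{x,r}$ maps the span of the family bijectively onto $P$. Thus each $\pi\in P$ has a preimage $e_\pi$ in the span, with
\begin{equation}\label{eq:epi}
\|e_\pi-\pi\|_{x,r}\le2\beta\|\pi\|_{x,r},\qquad\|e_\pi\|_{x,r}\le2\|\pi\|_{x,r}.
\end{equation}

In this subsection we allow complex coefficients and solutions, for use in Section \ref{sec:segments}. Call $C$ \emph{$\delta$-admissible at $(x,r)$} if $|C|\le6\Lambda$ and $\operatorname{Re}(Ce:\bar e)\ge\frac\kappa2|e|^2$ on $B(x,r)$, and
\[
\|C-C_0\|_{x,\rho}\le\delta\qquad\text{for all }\rho\le r.
\]
If $x$ is a Lebesgue point of $C\in\M$ and $C_0=C(x)$, this holds for small $r$.

\begin{lemma}\label{lem:flat}
There is $\beta_0=\beta_0(\kappa,\Lambda)>0$ such that, for $0<\beta\le\beta_0$ and $0<\gamma\le\frac14$, there are $\theta\in(0,\frac14)$ and $\delta\in(0,\beta)$, independent of $C_0$, with the following property. Let $C$ be $\delta$-admissible at $(x,r)$, and let $e\in\E_C(B(x,r))$.
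\begin{itemize}
\item[(a)] If $e$ is $\beta$-flat at $(x,r)$, then for all $\rho\le\theta r$ it is $\frac\beta2$-flat at $(x,\rho)$, and $\|e\|_{x,\rho}\ge(\rho/r)^{1+\gamma}\|e\|_{x,r}$.
\item[(b)] If $e$ is not $\beta$-flat at $(x,\theta r)$, then $\|e\|_{x,\theta r}\le\theta^{3/2}\|e\|_{x,r}$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $x=0$, $r=1$ and $\|e\|_{0,1}=1$, and write $e=\eps(u)$. Let $h$ be the strain of the $C_0$-solution in $B_{3/4}$ with the boundary values of $u$. By Meyers' estimate, $e$ is bounded in $L^{2+\nu}(B_{3/4})$ for some $\nu=\nu(\kappa,\Lambda)>0$. The energy estimate and H\"older's inequality give
\[
\|e-h\|_{0,3/4}\le M\|(C-C_0)e\|_{0,3/4}\le\beta\theta^7,
\]
provided $\delta$ is small in terms of $\beta$ and $\theta$.

Let $\pi=\Pi_{0,1}e$ and $d=\|e-\pi\|_{0,1}\le1$. Interior estimates for $C_0$ give $\|h-\pi\|_{C^2(B_{1/2})}\le M(d+\beta)$. The affine Taylor polynomial $\pi'$ of $h$ at $0$ belongs to $P$. For $t\in[\theta^2,\theta]$ we have $t^{-3/2}\theta^7\le t^2$, and therefore
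\begin{equation}\label{eq:step}
\|\pi'-\pi\|_{0,1}\le M(d+\beta),\qquad\|e-\pi'\|_{0,t}\le Mt^2(d+\beta).
\end{equation}

Suppose $d<\beta$. If $\beta_0$ is small, then $\|\pi'\|_{0,1}\ge\frac12$. Since $\pi'$ is affine, $\|\pi'\|_{0,t}\ge t/2$. For small $\theta$, \eqref{eq:step} gives
\[
\|e\|_{0,t}\ge t/4\ge t^{1+\gamma},\qquad \|e-\pi'\|_{0,t}\le8M\beta t\|e\|_{0,t}<\tfrac\beta2\|e\|_{0,t}.
\]
Every number in $(0,\theta]$ is a finite product of numbers in $[\theta^2,\theta]$, so (a) follows by iteration.

In case (b), \eqref{eq:step} gives $\beta\|e\|_{0,\theta}\le\|e-\pi'\|_{0,\theta}\le2M\theta^2$. It suffices to take $2M\theta^{1/2}\le\beta$.
\end{proof}

Let $w_1,\dots,w_{21}$ be the strains of the $C$-solutions in $B(x,r)$ whose boundary values are polynomials with strains forming a basis of $P$. If $w$ is the combination that corresponds to $\pi\in P$, the energy estimate gives $\|w-\pi\|_{x,r}\le M\delta\|\pi\|_{x,r}$. We decrease $\delta$ so that $(w_j)$ is $\frac\beta2$-flat at $(x,r)$. The next lemma provides a substitute for the first-order Taylor polynomial of a strain.

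\begin{lemma}\label{lem:jet}
Let $C$ be $\delta$-admissible at $(x,r)$. There is a bounded linear map $J:\E_C(B(x,r))\to\mathbb C^{21}$ such that
\begin{equation}\label{eq:jet}
\Big\|e-\sum_j(Je)_jw_j\Big\|_{x,\rho}\le K(\rho/r)^{3/2}\|e\|_{x,r}\qquad(\rho\le r),
\end{equation}
with $K=K(\beta,\theta)$. For $e_1,\dots,e_{21}\in\E_C(B(x,r))$, the following are equivalent:
\begin{itemize}
\item[(1)] Hypothesis \ref{hyp} holds at $x$;
\item[(2)] $\det(Je_1,\dots,Je_{21})\ne0$;
\item[(3)] the family is $\beta$-flat at $(x,\rho)$ for some $\rho\le r$;
\item[(4)] the family is $\beta$-flat at $(x,\rho)$ for all small $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r_k=\theta^kr$ and $W=\spn(w_j)$. By Lemma \ref{lem:flat}(a), $(w_j)$ is $\beta$-flat at every $r_k$, and no nonzero element of $W$ is $O(\rho^{3/2})$. So there is a unique $w^k\in W$ with
\begin{equation}\label{eq:wk}
\Pi_{x,r_k}(e-w^k)=0.
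\end{equation}
The strain $e-w^k$ is not $\beta$-flat at $r_k$. By Lemma \ref{lem:flat}(a), it is not $\beta$-flat at any $r_i$ with $i\le k$. For $i=0$ this gives
\[
\beta\big(\|w^k\|_{x,r}-\|e\|_{x,r}\big)\le\|e\|_{x,r}+\tfrac\beta2\|w^k\|_{x,r},
\]
and hence
\begin{equation}\label{eq:wbound}
\|w^k\|_{x,r}\le4\beta^{-1}\|e\|_{x,r}.
\end{equation}
Lemma \ref{lem:flat}(b) gives $\|e-w^k\|_{x,r_i}\le\theta^{3i/2}\|e-w^k\|_{x,r}$ for $i\le k$. Thus every limit point $w$ of $(w^k)$ satisfies $\|e-w\|_{x,\rho}\le K(\rho/r)^{3/2}\|e\|_{x,r}$. There is at most one such $w\in W$, so $w^k$ converges. Let $Je$ be the coordinate vector of the limit.

This proves \eqref{eq:jet}. It also shows that $Je=0$ exactly when $\|e\|_{x,\rho}=O(\rho^{3/2})$, so (1) and (2) are equivalent. Clearly (4) implies (3), and (3) implies (1) by Lemma \ref{lem:flat}(a).

Assume (1). By Lemma \ref{lem:flat}(b), each nontrivial combination is $\beta$-flat at some $r_k$. The same then holds for nearby coefficient vectors, and at all radii $\rho\le\theta r_k$. Compactness of the unit sphere of coefficient vectors gives (4).
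\end{proof}

\subsection{Reconstruction of the anisotropy}

From now on tensors are real, except in Section \ref{sec:segments}. Let $C\in\M$ and $e_1,\dots,e_{21}\in\E_C(X)$. Let $D$ be a bounded tensor field with
\[
\dv(De_j)=\dv f_j,\qquad f=(f_1,\dots,f_{21}).
\]
Since $\langle C,C_0\rangle\ge6\kappa^2$, we may define
\[
\tau=\frac{\langle D,C_0\rangle}{\langle C,C_0\rangle},\qquad R=D-\tau C.
\]

\begin{lemma}\label{lem:aniso}
After decreasing $\beta_0$, the following holds for $\beta\le\beta_0$. Suppose that $(e_j)$ is $\beta$-flat at $(x,r)$, and that $|a|\le A\|\sum a_je_j\|_{x,r}$ for all $a\in\R^{21}$. Then, for $B=B(x,r)$ and $2\le p<\infty$,
\[
\|R\|_{p;B}\le M\big(\|D-D_B\|_{p;B}+\|D\|_\infty\|C-C_B\|_{p;B}+A\|f\|_{p;B}\big).
\]
\end{lemma}

\begin{proof}
We may take $B$ to be the unit ball. Let $c=\langle D_B,C_0\rangle/\langle C_B,C_0\rangle$ and $H=D-cC$. Then $|c|\le M\|D\|_\infty$ and $\langle H_B,C_0\rangle=0$. By Lemma \ref{lem:alg} and compactness in $C_0$, there is $\pi\in P$ with $\|\pi\|_{0,1}=1$ and $|H_B|\le M|\dv(H_B\pi)|$.

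Test the constant vector $\dv(H_B\pi)$ against a fixed bump function times a unit vector. This gives $\varphi\in C_c^\infty(B)$ with $|\nabla\varphi|\le M$ and $|H_B|\le\int_BH_B\pi:\eps(\varphi)$. Now write
\[
H_B\pi=H_B(\pi-e_\pi)+(H_B-H)e_\pi+He_\pi.
\]
We have $\dv(He_\pi)=\dv\sum a_jf_j$ with $|a|\le2A$. By \eqref{eq:epi},
\[
|H_B|\le M\big(\beta|H_B|+\|H-H_B\|_{2;B}+A\|f\|_{2;B}\big).
\]
For small $\beta_0$ the first term on the right is absorbed. Finally, $R=H-\frac{\langle H,C_0\rangle}{\langle C,C_0\rangle}C$, so $|R|\le M(|H_B|+|H-H_B|)$.
\end{proof}

\subsection{Reconstruction of the scalar factor}

Let $Q_0\subset X$ be a cube, and let $\ell$ be the side of one generation of its dyadic subcubes. Let $\tau_\ell$ be the function equal to $\tau_Q$ on each cube $Q$ of that generation.

\begin{lemma}\label{lem:scalar}
For $2<p<\infty$ there is $\mu_p\in(0,1)$ with the following property. Suppose that for each dyadic subcube $Q$ of side at least $\ell$ there is $e_Q=\sum a_je_j$ with $|a|\le A$ and $\|Ce_Q-I\|_{2;Q}\le\mu_p$. Then
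\[
\|\tau-\tau_{Q_0}\|_{L^p(Q_0)}\le K\big(\|\tau-\tau_\ell\|_{L^p(Q_0)}+\|R\|_{L^p(Q_0)}+A\|f\|_{L^p(Q_0)}\big),
\]
where $K$ depends only on $p,\kappa,\Lambda$.
\end{lemma}

\begin{proof}
Fix $p_1\in(2,p)$, and define $p_2>1$ by $1/p_2=1/p_1+1/2$. Let $Q$ have side at least $\ell$. Since $\dv(Ce_Q)=0$, we have in $Q$
\[
\nabla\tau=\dv F,\qquad F=(\tau-\tau_Q)(I-Ce_Q)-Re_Q+\sum_ja_jf_j.
\]
Ne\v cas' inequality \cite{Ga} states that $\|\tau-\tau_Q\|_{p_2;Q}\le K\|F\|_{p_2;Q}$. With H\"older's inequality it gives
\[
\|\tau-\tau_Q\|_{1;Q}\le K\big(\mu_p\|\tau-\tau_{Q_0}\|_{p_1;Q}+\|R\|_{p_1;Q}+A\|f\|_{p_1;Q}\big).
\]
On a smaller dyadic cube $\tau_\ell$ is constant, so $\|\tau-\tau_Q\|_{1;Q}\le2\|\tau-\tau_\ell\|_{1;Q}$.

These two bounds control the dyadic sharp maximal function $\tau^\#$ on $Q_0$ by $L^{p_1}$ maximal functions, which are bounded on $L^p$. The Fefferman--Stein inequality $\|\tau-\tau_{Q_0}\|_{L^p(Q_0)}\le K\|\tau^\#\|_{L^p(Q_0)}$ \cite{GM} now gives the claim, with an extra term $K\mu_p\|\tau-\tau_{Q_0}\|_{L^p(Q_0)}$ on the right. This term is finite, and it is absorbed when $\mu_p$ is small.
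\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}\label{sec:proofstab}

\paragraph{Part (a).}
Let $x$ be a Lebesgue point of $C$ and $D$ at which Hypothesis \ref{hyp} holds, and take $C_0=C(x)$. By Lemma \ref{lem:jet}, for each $\beta\le\beta_0$ the family is $\beta$-flat at all small radii. Lemma \ref{lem:aniso} with $f=0$ gives $\|R\|_{x,\rho}\to0$. Since $R$ is a Lipschitz function of $(C,D)$, it follows that $R(x)=0$. Thus $D=\tau C$ almost everywhere, with $\tau=\tr D/\tr C$.

If $C,D\in H^1_{\rm loc}$, then $\tau\in H^1_{\rm loc}\cap L^\infty$. The product rule gives $(Ce_j)\nabla\tau=0$ almost everywhere. Let $x$ be as above, and also an $L^2$ Lebesgue point of $\nabla\tau$. Apply \eqref{eq:epi} at $(x,\rho)$ to $\pi=C_0^{-1}I$. We obtain stresses $\sigma_\rho$ with $\sigma_\rho\nabla\tau=0$ and $\|\sigma_\rho-I\|_{x,\rho}\le M\beta+o(1)$. Averaging over $B(x,\rho)$ and letting $\rho\to0$ gives $|\nabla\tau(x)|\le M\beta|\nabla\tau(x)|$. For small $\beta$ this forces $\nabla\tau(x)=0$, so $\tau$ is constant.

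\paragraph{Part (b).}
Take $C_0=C(x_0)$. By Lemma \ref{lem:jet}, it suffices to prove the following statement.

\begin{proposition}\label{prop:local}
Given $p,s,\alpha$, there are $\beta,\delta>0$ such that the conclusions of Theorem \ref{thm:stab}(b) hold whenever, for some $r$, we have $|C-C_0|\le\delta$ on $B(x_0,2r)\subset X$ and $(e_j)$ is $\beta$-flat at $(x_0,r)$.
\end{proposition}

\begin{proof}
Choose $\gamma\le\frac14$ with $\alpha\le s/(s+1+\gamma)$. Take $\beta$ small in terms of $\mu_p$, and take $\delta$ from Lemma \ref{lem:flat}. For $x$ near $x_0$, the family is $\beta$-flat at $(x,r)$ and $|a|\le K\|\sum a_je_j\|_{x,r}$. By Lemma \ref{lem:flat}(a), it is $\beta$-flat at $(x,\rho)$ for all $\rho\le\theta r$, with
\[
|a|\le K\rho^{-1-\gamma}\Big\|\sum_j a_je_j\Big\|_{x,\rho}.
\]
Let $\Omega=Q_0$ be a small cube centered at $x_0$. On the ball circumscribed to a dyadic subcube $Q$, apply \eqref{eq:epi} to $\pi=C_0^{-1}I$. This gives $e_Q$ with $\|Ce_Q-I\|_{2;Q}\le M\beta\le\mu_p$. So Lemma \ref{lem:scalar} applies for every $\ell$, with $A=K\ell^{-1-\gamma}$.

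\emph{Uniqueness.} If $D$ is compatible, then $f=0$. Lemma \ref{lem:aniso} at Lebesgue points gives $R=0$ in $Q_0$. Letting $\ell\to0$ in Lemma \ref{lem:scalar} shows that $\tau$ is constant in $Q_0$.

\emph{Stability.} Take $D=C'$ and $f_j=C'(e_j-e_j')$, and let $\eta$ be the sum in \eqref{eq:stab}. Apply Lemma \ref{lem:aniso} to the balls circumscribed to the dyadic cubes of side $\ell$, and sum the $p$-th powers. These balls have bounded overlap, so the fractional Poincar\'e inequality gives
\[
\|R\|_{L^p(Q_0)}\le K(\ell^s+\ell^{-1-\gamma}\eta).
\]
The function $\tau$ is bounded in $W^{s,p}$, so $\|\tau-\tau_\ell\|_{L^p(Q_0)}\le K\ell^s$. By Lemma \ref{lem:scalar},
\[
\|C'-\tau_{Q_0}C\|_{L^p(Q_0)}\le K(\ell^s+\ell^{-1-\gamma}\eta).
\]
For small $\eta$, choose $\ell$ comparable to $\eta^{1/(s+1+\gamma)}$. For $\eta$ bounded below, \eqref{eq:stab} holds with $c=0$.
\end{proof}

\paragraph{Sharpness of the exponent.}
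Let $C$ be constant, and let $(e_j)$ be a basis of $P(C)$. Take $0\ne\chi\in C_c^\infty(\Omega)$ and set
\[
C'e=Ce+\lambda^{-s}\chi(x)\cos(\lambda x_3)\,e_{11}\,\be_1\otimes\be_1,\qquad\lambda\to\infty.
\]
These tensors are bounded in $L^\infty\cap W^{s,p}$, and the left side of \eqref{eq:stab} is at least $\lambda^{-s}/K$. On the other hand,
\[
\dv(C'e_j)=\lambda^{-s}\cos(\lambda x_3)\,\partial_1\big(\chi\,(e_j)_{11}\big)\be_1,
\]
which is $O(\lambda^{-s-1})$ in $W^{-1,p}(X)$. The $W^{1,p}$ estimate for the Dirichlet problem persists under small $L^\infty$ perturbations of $C$. So the $C'$-solutions with the same boundary values satisfy $\|e_j-e_j'\|_{L^p}\le K\lambda^{-s-1}$. Thus \eqref{eq:stab} forces $\alpha\le s/(s+1)$.

\section{Reconstructible tensors}\label{sec:tensors}

\subsection{Near-constant tensors}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $C_0=C_*$, and fix $\beta$ as in Proposition \ref{prop:local}. We show that, for small $\delta_*$, the family is $\beta$-flat at $(x,r)$ for every $x\in X$ and some $r\le\dist(x,\partial X)$. By Lemma \ref{lem:flat}(a), it is then $\beta$-flat at all small radii, so Proposition \ref{prop:local} applies at every point. Uniqueness follows because $X$ is connected. The estimate on $\Omega\Subset X$ follows by covering a connected compact set that contains $\Omega$ with finitely many cubes, and comparing the constants $c$ on their overlaps. In this proof, $M$ may also depend on $X$ and the $q_j$.

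\paragraph{Step 1. Iteration at the boundary.}
Let $x_0\in\partial X$ and $X_r=X\cap B(x_0,r)$, for $r\le r_0$, where $r_0=r_0(X)\le1$ is small. Let $u$ solve \eqref{eq:el} with $g\in C^4(\overline X)$. For a polynomial $C_0$-solution $q$ of degree at most two, put
\begin{align*}
E(r,q)&=\|\nabla(u-q)\|_{2;X_r}+r^{-1}\|u-q\|_{2;X_r}+r^2\|\nabla(g-q)\|_{C^3(\overline X)},\\
S(r,q)&=\|\eps(q)\|_{x_0,r}.
\end{align*}
We claim that there is $\vartheta\in(0,\frac14)$ such that, for all small $b$ and all $\delta_*$ small in terms of $b$,
\begin{equation}\label{eq:bdry}
E(r,q)\le bS(r,q)\quad\Longrightarrow\quad E(\vartheta r,q')\le bS(\vartheta r,q')\ \text{ for some such }q'.
\end{equation}
Write $S=S(r,q)$ and assume $\delta_*\le b$. Decompose $u-q=h+w$, where $h$ is a $C_0$-solution in $X_r$ and $w\in H^1_0(X_r)$. Since $\dv(C_0\eps(w))=\dv((C_0-C)\eps(u))$,
\[
\|\nabla w\|_{2;X_r}+r^{-1}\|w\|_{2;X_r}\le M\delta_*S.
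\]

On $\partial X\cap B(x_0,r)$ we have $h=g-q$. Consider the boundary values of $r^{-1}h(x_0+r\,\cdot)$ in graph coordinates. Their derivatives of orders three and four are bounded by $Mr^2\|\nabla(g-q)\|_{C^3}\le MbS$. Their $L^2$ norm on a slightly smaller patch is at most $MbS$, by the trace inequality for $u-q$. By interpolation, their $C^4$ norm there is at most $MbS$. The boundary Schauder estimate for $C_0$ now gives
\[
r^{k-1}|\nabla^kh|\le MbS\quad\text{on }\overline{X_{r/4}},\qquad0\le k\le3.
\]
The second-order Taylor polynomial $h_2$ of $h$ at $x_0$ is a $C_0$-solution. Let $q'=q+h_2$. For small $b$ we have $S(r,q')\ge S/2$, so $S(\vartheta r,q')\ge\vartheta S/2$. Also $u-q'=(h-h_2)+w$ and $r\|\nabla h_2\|_{C^3(\overline X)}\le MbS$. Therefore
\[
E(\vartheta r,q')\le M\vartheta^2bS+M\vartheta^{-5/2}\delta_*S.
\]
Choosing $\vartheta\le1/(4M)$, and then $\delta_*$ small, proves \eqref{eq:bdry}.

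\paragraph{Step 2. Flatness in the interior.}
For a unit vector $a\in\R^{21}$, let $g=\sum a_jg_j$ and $q=\sum a_jq_j$. The energy estimate gives $\|u-q\|_{H^1(X)}\le M\delta_*$. Hence $\eps(u)$ is $\beta$-flat at $(x,r_0/2)$ whenever $\dist(x,\partial X)\ge r_0/2$. Also $E(r_0,q)\le bS(r_0,q)$ at every boundary point, so \eqref{eq:bdry} can be iterated.

Suppose $d=\dist(x,\partial X)<r_0/2$, and let $x_0$ be a nearest boundary point. Choose $r=\vartheta^kr_0$ with $2d\le r<2d/\vartheta$, and let $q$ be the polynomial obtained at that scale. Then $B(x,d)\subset X_r$. By equivalence of norms on affine functions,
\[
\|\eps(u)-\eps(q)\|_{x,d}\le Mb\|\eps(q)\|_{x,d},
\]
with $M$ independent of $b$. Here $\eps(q)\neq0$, since $S$ stays positive in the iteration. For small $b$, this says that $\eps(u)$ is $\beta$-flat at $(x,d)$.
\end{proof}

\subsection{Segments of tensors}\label{sec:segments}

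\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $e_j(t)$ be the strains for $C_t$. Fix a Lebesgue point $x$ of $C$, and let $T_x$ be the set of $t\in[0,1]$ for which Hypothesis \ref{hyp} fails at $x$. We first show that $T_x$ is finite.

Given $t_0\in[0,1]$, take $C_0=C_{t_0}(x)$. For small $r$, and for $t$ in a small complex disc around $t_0$, the tensor $C_t$ is $\delta$-admissible at $(x,r)$. By the Lax--Milgram theorem, $e_j(t)$ and the strains $w_j(t)$ of Lemma \ref{lem:jet} are holomorphic in $t$. Apply \eqref{eq:wk} to $e=e_j(t)$. The coordinates of $w^k$ solve an invertible linear system with holomorphic coefficients, so they are holomorphic. By \eqref{eq:wbound} they are locally bounded, uniformly in $k$. Their limit $J_te_j(t)$ is therefore holomorphic.

By Lemma \ref{lem:jet}, near $t_0$ the set $T_x$ is the real zero set of the holomorphic function $\det(J_te_1(t),\dots,J_te_{21}(t))$. So the set of accumulation points of $T_x$ is both open and closed in $[0,1]$. The $e_j(0)$ are independent affine fields, so $0\notin T_x$. Hence $T_x$ has no accumulation point, and it is finite.

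The set $F_t$ of points at which the hypothesis fails for $C_t$ is Borel. If $|F_t|>0$ for uncountably many $t$, then $|F_{t_n}|\ge c>0$ along a sequence of distinct $t_n$. A set of positive measure then lies in infinitely many of the $F_{t_n}$. This contradicts the finiteness of $T_x$ for almost every $x$.
\end{proof}

\subsection{Reduction to finitely many fields}\label{sec:reduction}

The next two lemmas need no smallness of the oscillation of $C$.

\begin{lemma}\label{lem:width}
There is an absolute constant $c_1$ with the following property. Let $C\in\M$, $n\ge c_1(\Lambda/\kappa)^{3/2}$, $B(x,r_0)\subset X$ and $r=2^{-k}r_0$ with $k\ge1$. Then there is a subspace $Y\subset L^2(B(x,r))$, of dimension at most $n$, such that
\begin{equation}\label{eq:width}
\dist_{L^2(B(x,r))}(e,Y)\le M(r/r_0)^3\|e\|_{L^2(X)}\qquad\text{for all }e\in\E_C(X).
\end{equation}
\end{lemma}

\begin{proof}
Give each $\E_C(B)$ the Hilbert norm $(\int_BCe:e)^{1/2}$. Consider the restriction map from a ball to the concentric ball of half the radius, rescaled to be $B_1$ and $B_{1/2}$. Write $e=\eps(u)$ with $u$ orthogonal in $L^2(B_1)$ to the rigid motions. Caccioppoli's inequality gives
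\[
\int_{B_{1/2}}Ce:e\le c\Lambda\int_{B_1}|u|^2,
\]
where $c$ denotes absolute constants. Suppose that $u$ is also orthogonal to the first $j-1$ eigenfunctions of the vector Neumann Laplacian. Weyl's law and Korn's inequality give
\[
\int_{B_1}|u|^2\le cj^{-2/3}\|u\|_{H^1(B_1)}^2\le c\kappa^{-1}j^{-2/3}\int_{B_1}Ce:e.
\]
So the singular values of the restriction map satisfy $s_j\le c(\Lambda/\kappa)^{1/2}j^{-1/3}$.

Horn's inequality \cite{GK} states that $\prod_{j\le n}s_j(AB)\le\prod_{j\le n}s_j(A)s_j(B)$ for compact operators. The restriction from $B(x,r_0)$ to $B(x,r)$ is a product of $k$ maps as above. Its $n$-th singular value is therefore at most
\[
\big(c(\Lambda/\kappa)^{1/2}(n!)^{-1/(3n)}\big)^k\le\big(c(\Lambda/\kappa)^{1/2}(3/n)^{1/3}\big)^k\le8^{-k},
\]
if $c_1$ is large. Let $Y$ be spanned by its first $n$ left singular vectors.
\end{proof}

The next lemma is a variant of the average error bound of Halko, Martinsson and Tropp \cite[Theorem 10.5]{HMT}. It requires no lower bound on the covariance, which is why it applies to arbitrary tensors.

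\begin{lemma}\label{lem:gauss}
Let $e_0,\dots,e_N$ be independent, identically distributed, centered Gaussian vectors in a separable Hilbert space. If $Y$ is a subspace with $\dim Y\le n\le N-2$, then
\[
\Ex\dist\big(e_0,\spn(e_1,\dots,e_N)\big)^2\le(1+n)\,\Ex\dist(e_0,Y)^2.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the eigenvectors of the $n$ largest eigenvalues of the covariance, omitting zero eigenvalues. Let $n'\le n$ be its rank, and put $z_j=e_j-\Pi e_j$. By the min--max principle, $\Ex\|z_0\|^2\le\Ex\dist(e_0,Y)^2$. The $z_j$ are independent of each other and of all the $\Pi e_j$.

In rescaled eigencoordinates, the $\Pi e_j$ are standard Gaussian vectors $G_j\in\R^{n'}$. Let $G$ be the matrix with columns $G_1,\dots,G_N$, and let $a=G^T(GG^T)^{-1}G_0$. Then $\Pi e_0=\sum_{j\ge1}a_j\Pi e_j$. The formula for the mean of an inverse Wishart matrix gives
\[
\Ex|a|^2=\Ex\tr(GG^T)^{-1}=\frac{n'}{N-n'-1}\le n.
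\]
Finally, $e_0-\sum a_je_j=z_0-\sum a_jz_j$, whose second moment is $(1+\Ex|a|^2)\,\Ex\|z_0\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}, first two assertions]
Let $n=\lceil c_1(\Lambda/\kappa)^{3/2}\rceil$, and choose $c_0$ so that $N:=N_0\ge n+2$. Let $e_0,e_1,\dots,e_N$ be the strains of $N+1$ random fields.

Fix $\varphi\in C_c^\infty(X;\R^3)$ and $r_0<\dist(\supp\varphi,\partial X)$. For $r=2^{-k}r_0$, cover $\supp\varphi$ by at most $Kr^{-3}$ balls $B_i$ of radius $r$ centered on it. Choose $\chi_i\in C_c^\infty(B_i)$ with $|\nabla\chi_i|\le K/r$ and $\sum\chi_i=1$ on $\supp\varphi$. Set
\[
d_i=\dist_{L^2(B_i)}\big(e_0,\spn(e_1,\dots,e_N)\big).
\]
By Lemmas \ref{lem:width} and \ref{lem:gauss}, $\Ex\,d_i\le Kr^3$.

Let $D$ be any tensor field compatible with $e_1,\dots,e_N$. In the integral $\int De_0:\eps(\chi_i\varphi)$, we may subtract from $e_0$ any linear combination of these strains. Since $\|\eps(\chi_i\varphi)\|_{L^2}\le Kr^{1/2}$, we obtain
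\[
\Big|\int_XDe_0:\eps(\varphi)\Big|\le K\|D\|_\infty Z_k,\qquad Z_k=r^{1/2}\sum_id_i.
\]
The random variable $Z_k$ does not depend on $D$, and $\Ex Z_k\le Kr^{1/2}$. By Fatou's lemma, $\liminf Z_k=0$ almost surely. Let $\varphi$ run through a countable set dense in $H^1_0(X)$. We find that, almost surely, every $D$ compatible with $e_1,\dots,e_N$ is compatible with $e_0$.

Given $e_1,\dots,e_N$, let $V$ be the set of boundary values whose strains are compatible with every such $D$. It is a closed subspace of $H^{1/2}(\partial X;\R^3)$. By Fubini's theorem, for almost every $(e_1,\dots,e_N)$ it has full Gaussian measure. A continuous functional $l$ that vanishes on $V$ then satisfies $0=\Ex\,l(g)^2=\sum_kl(\phi_k)^2$, so $l=0$. Hence $V$ is the whole space, as claimed.

If $C$ is continuous, choose $r_0$ so that $C$ is $\delta$-admissible at $(x,r_0)$, with $C_0=C(x)$, for all $x\in\supp\varphi$. Then \eqref{eq:jet} gives \eqref{eq:width} with $Y=\spn(w_j)$ and a constant independent of $x$ and $r$. So we may take $n=21$ and $N=23$.
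\end{proof}

\subsection{Runge approximation}

\begin{proposition}\label{prop:peetre}
Let $C\in\M$, and let $D$ be a bounded tensor field. Suppose that, in every open subset of $X$, every solution of $\dv(C\eps(u))=0$ also solves $\dv(D\eps(u))=0$. Then $D$ is a constant multiple of $C$.
\end{proposition}

\begin{proof}
Define a bounded operator $T$ on $H^1_0(X;\R^3)$ by
\begin{equation}\label{eq:T}
\int_XC\eps(Tv):\eps(u)=\int_XD\eps(v):\eps(u)\qquad\text{for all }u\in H^1_0(X;\R^3).
\end{equation}

\paragraph{Step 1. $T$ is local.}
Let $v$ have compact support, and let $f\in C_c^\infty(X\setminus\supp v)$. Take $u\in H^1_0$ with $-\dv(C\eps(u))=f$. Near $\supp v$ the field $u$ is a $C$-solution, hence a $D$-solution. So \eqref{eq:T} gives $\int f\cdot Tv=0$, and therefore $\supp Tv\subset\supp v$.

\paragraph{Step 2. $T$ is a multiplication.}
By Step 1, we can define a matrix field $m\in H^1_{\rm loc}(X)$ by $mb=T(\chi b)$ on each open set where a cutoff $\chi$ equals $1$, for $b\in\R^3$. If $v$ has compact support and is constant on an open set, then $Tv=mv$ on that set.

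Let $\psi_h:\R\to\R$ be continuous, equal to $kh$ on $[kh,(k+\frac12)h]$ for each integer $k$, and affine in between. For $v\in C_c^\infty(X)$, put
\[
v_h(x)=v\big(\psi_h(x_1),\psi_h(x_2),\psi_h(x_3)\big).
\]
As $h\to0$, we have $v_h\to v$ uniformly and weakly in $H^1_0$. By Rellich's theorem, $Tv_h\to Tv$ in $L^2$. On a periodic union $G_h$ of cubes, of volume fraction $\frac18$, the field $v_h$ is locally constant, so $Tv_h=mv_h$ there. Hence $1_{G_h}(Tv-mv)\to0$ in $L^2_{\rm loc}$. Since $1_{G_h}\to\frac18$ weakly-$*$, we conclude that $Tv=mv$.

\paragraph{Step 3. The multiplier is a constant scalar.}
In \eqref{eq:T} take $v=\lambda^{-1}\chi_1\sin(\lambda\xi\cdot x)a$ and $u=\lambda^{-1}\chi_2\sin(\lambda\xi\cdot x)b$, with $\chi_1,\chi_2\in C_c^\infty(X)$, and let $\lambda\to\infty$. For almost every $x$ and all $a,b,\xi\in\R^3$, we obtain
\[
D(x)(a\odot\xi):(b\odot\xi)=C(x)(m(x)a\odot\xi):(b\odot\xi).
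\]
The fields $y\mapsto(\xi\cdot y)^2b$ span the homogeneous quadratic displacements. So, for every quadratic displacement $q$,
\[
\dv_y\big(D(x)\eps(q)\big)=m(x)^T\dv_y\big(C(x)\eps(q)\big).
\]
Lemma \ref{lem:alg} gives $D(x)=\tau(x)C(x)$. The divergence on the right takes every value, so $m=\tau I$. In particular $\tau\in H^1_{\rm loc}$.

Now \eqref{eq:T} reduces to $\int C(\nabla\tau\odot v):\eps(u)=0$ for $u,v\in C_c^\infty(X)$. Taking $u$ linear near $\supp v$ gives $C(\nabla\tau\odot a)=0$ almost everywhere, for each $a\in\R^3$. Thus $\nabla\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Section \ref{sec:reduction}, almost surely every $D$ compatible with the $N_0$ random fields is compatible with $\E_C(X)$. By the Runge property and Caccioppoli's inequality, the strain of any local solution is, on small balls, an $L^2$ limit of elements of $\E_C(X)$. So Proposition \ref{prop:peetre} applies, and $D$ is a constant multiple of $C$.

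For the second assertion, fix a Lebesgue point $x$, take $C_0=C(x)$, and choose $r$ as in Lemma \ref{lem:jet}. The local family $(w_j)$ is $\beta$-flat at $(x,\theta r)$. By the Runge property, so is some family of $21$ elements of $\E_C(X)$. By Lemma \ref{lem:jet}, the continuous linear map that sends $g$ to $J\eps(u)$ is onto $\R^{21}$. The image of a random boundary value is therefore a nondegenerate Gaussian vector, and $21$ independent copies of it are almost surely linearly independent. So Hypothesis \ref{hyp} holds at $x$ almost surely. The set of pairs $(x,(g_j))$ at which it fails is Borel, and Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}, last assertion]
The space $\M$ is complete for the $L^1$ metric. Let $(\Psi_i)$ be a sequence of tensor fields dense in $L^1(X)$. Let $F_{i,k}$ be the set of $C\in\M$ for which some $D$ compatible with $\E_C(X)$ satisfies
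\[
\|D\|_\infty\le1,\qquad\int_X\langle D,C\rangle=0,\qquad\int_X\langle D,\Psi_i\rangle\ge1/k.
\]
The union of these sets consists of the tensors that are not determined by all of their displacement fields.

Each $F_{i,k}$ is closed. Indeed, if $C_n\to C$ in $L^1$, then the strains with fixed boundary values converge in $L^2$, while the corresponding $D_n$ have a weakly-$*$ convergent subsequence. By Theorem \ref{thm:main}(ii), $F_{i,k}$ contains no tensor that is analytic near $\overline X$. Such tensors are dense in $\M$: extend $C$ by a constant element of $\M$ and convolve with a Gaussian. So each $F_{i,k}$ is nowhere dense. Outside their union, the first assertion of the theorem shows that $N_0$ random fields almost surely determine $C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} G. S. Alberti, \emph{Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems}, Inverse Problems, 38 (2022); arXiv:2205.00994.
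\bibitem{AC} G. S. Alberti and Y. Capdeboscq, \emph{Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging}, Int. Math. Res. Not. (2022).
\bibitem{ABMS} H. Ammari, E. Bretin, P. Millien and L. Seppecher, \emph{A direct linear inversion for discontinuous elastic parameters recovery from internal displacement information only}, Numer. Math., 147 (2021); arXiv:1806.03147.
\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math., 40 (1987).
\bibitem{BL} I. Babu\v ska and R. Lipton, \emph{Optimal local approximation spaces for generalized finite element methods with application to multiscale problems}, Multiscale Model. Simul., 9 (2011).
\bibitem{BBIM} G. Bal, C. Bellis, S. Imperiale and F. Monard, \emph{Reconstruction of constitutive parameters in isotropic linear elasticity from noisy full-field measurements}, Inverse Problems, 30 (2014).
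\bibitem{BMU} G. Bal, F. Monard and G. Uhlmann, \emph{Reconstruction of a fully anisotropic elasticity tensor from knowledge of displacement fields}, SIAM J. Appl. Math., 75 (2015); arXiv:1501.05361.
\bibitem{BU} G. Bal and G. Uhlmann, \emph{Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions}, Comm. Pure Appl. Math., 66 (2013).
\bibitem{BKS} E. Bretin, E. Kacedan and L. Seppecher, \emph{Multi-parameter identification in systems of PDEs from internal data}, arXiv:2505.17562 (2025).
\bibitem{BS} A. Buhr and K. Smetana, \emph{Randomized local model order reduction}, SIAM J. Sci. Comput., 40 (2018).
\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math., 146 (1997).
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011, Chapter III.
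\bibitem{GM} M. Giaquinta and L. Martinazzi, \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969, Chapter II.
\bibitem{HMT} N. Halko, P.-G. Martinsson and J. A. Tropp, \emph{Finding structure with randomness: probabilistic algorithms for constructing approximate matrix decompositions}, SIAM Rev., 53 (2011).
\bibitem{Lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math., 9 (1956).
\bibitem{LNUW} C.-L. Lin, G. Nakamura, G. Uhlmann and J.-N. Wang, \emph{Quantitative strong unique continuation for the Lam\'e system with less regular coefficients}, Methods Appl. Anal., 18 (2011).
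\bibitem{Pe} J. Peetre, \emph{Une caract\'erisation abstraite des op\'erateurs diff\'erentiels}, Math. Scand., 7 (1959); correction, 8 (1960).
\end{thebibliography}

\end{document}
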